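\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral continuity via the Bremmer series]{Spectral continuity for Dirac operators\\ via the Bremmer series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Gubkin proved that a weighted $L^1$-distance between two square summable potentials on the half-line is comparable to a Wiener-type distance between the Schur functions of their Dirac operators. We give a short proof of this theorem, with better constants. It expands the Schur function in the classical series of multiple reflections and bounds each term by the Cauchy--Schwarz inequality.
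\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A basic question of inverse spectral theory is how an error in the coefficients of an operator compares with the resulting error in its spectral data. For half-line Dirac operators with $L^2$-potentials, Bessonov and Gubkin \cite{BG} answered it by an explicit two-sided inequality, which they obtained as the limit of inequalities for a discrete model. In this note we derive it directly from the differential equation. Earlier work is discussed in Section \ref{sHR}.

\subsection{Dirac operators}
We follow the notation of \cite{BG}. Let $\R_+=[0,+\infty)$ and $\C_+=\{z\in\C:\Im z>0\}$. The Dirac operator $\Di_q$ with a complex potential $q\in L^2(\R_+)$ corresponds to the system
\begin{equation}\label{ds}
JX'+QX=zX,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}\Im q&\Re q\\ \Re q&-\Im q\end{pmatrix}.
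\end{equation}
Write $N=(n_{jk})$ for the matrix solution of \eqref{ds} that equals the identity at $x=0$. The Weyl function $m_q$ and the Schur function $f_q$ of $\Di_q$ are given by
\begin{equation}\label{sf}
m_q(z)=\lim_{x\to+\infty}\frac{n_{22}(x,z)}{n_{21}(x,z)},\qquad
m_q=i\,\frac{1+f_q}{1-f_q},\qquad z\in\C_+.
\end{equation}

We use two standard facts about these functions. The first is Weyl's theorem, see, e.g., Section 2 in \cite{CG}: for $z\in\C_+$, the solutions of \eqref{ds} in $L^2(\R_+,\C^2)$ are exactly the multiples of $N(\cdot,z)(m_q(z),-1)^T$. In particular,
\begin{equation}\label{weyl}
m_q(z)=-X_1(0)/X_2(0)\quad\text{for every nonzero solution } X=(X_1,X_2)^T\in L^2(\R_+,\C^2).
\end{equation}

The second fact is what gives meaning to the Fourier transform of $f_q$ in the statements below. The function $f_q$ is analytic and bounded by $1$ in $\C_+$, and its boundary values satisfy $\log(1-|f_q|^2)\in L^1(\R)$, see Corollary 11.2 in Denisov \cite{Den} and also Sylvester and Winebrenner \cite{SW}. Hence $f_q\in L^2(\R)$, and so $f_q$ lies in the Hardy space $H^2(\C_+)$, see Chapter II in \cite{Gar}. By the Paley--Wiener theorem,
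\begin{equation}\label{pw}
f_q(z)=\frac1{\sqrt{2\pi}}\int_{\R_+}\hat f_q(\xi)e^{iz\xi}\,d\xi,\qquad z\in\C_+,
\end{equation}
where $\hat f_q\in L^2(\R_+)$ is the Fourier transform of the boundary values. No quantitative information about $f_q$ is taken from these sources.

\subsection{The main result}
Consider the norms
$$
\|q\|_{L^1_A(\R_+)}=\int_{\R_+}|q(x)|e^{-Ax}\,dx,\qquad
\|f\|_{W^1_A(\R_+)}=\int_{\R_+}|\hat f(\xi)|e^{-A\xi}\,d\xi.
$$
The main theorem of \cite{BG} reads as follows.

\begin{Thm}[Bessonov--Gubkin]\label{tBG}
If $q,\tilde q\in L^2(\R_+)$ and $A\ge 12\max\bigl(\|q\|^2_{L^2(\R_+)},\|\tilde q\|^2_{L^2(\R_+)}\bigr)$, then
$$
\sqrt{\pi/2}\,\|q-\tilde q\|_{L^1_{2A}(\R_+)}\le\|f_q-f_{\tilde q}\|_{W^1_A(\R_+)}\le 2\sqrt{2\pi}\,\|q-\tilde q\|_{L^1_{2A}(\R_+)}.
$$
\end{Thm}

We prove a somewhat sharper statement. Throughout the paper, $A>0$ and $\kappa\in(0,1)$ are fixed, and
$$
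\B=\bigl\{p\in L^2(\R_+):\;\|p\|^2_{L^2(\R_+)}\le 2A\kappa\bigr\},\qquad
\eps=\sum_{n\ge1}(2n+1)\kappa^n=\frac{\kappa(3-\kappa)}{(1-\kappa)^2}.
$$

\begin{Thm}\label{t1}
For all $q,\tilde q\in\B$ we have
\begin{equation}\label{est}
(1-\eps)\|q-\tilde q\|_{L^1_{2A}(\R_+)}\le\frac1{\sqrt{2\pi}}\|f_q-f_{\tilde q}\|_{W^1_A(\R_+)}\le(1+\eps)\|q-\tilde q\|_{L^1_{2A}(\R_+)}.
\end{equation}
\end{Thm}

For $\kappa=1/8$ we get $\eps=23/49<1/2$. Thus, Theorem \ref{t1} implies Theorem \ref{tBG}, even with $4$ in place of $12$ (the case $A=0$ is trivial, since then $q=\tilde q=0$). Under the original assumption on $A$ one can take $\kappa=1/24$, which gives $\eps=71/529<1/7$. Estimate \eqref{est} also shows that for $q\ne\tilde q$ the ratio of the two distances tends to $\sqrt{2\pi}$ as $A\to+\infty$.

\subsection{Bremmer series}
For an integer $n\ge0$, let
$$
\Omega_n=\bigl\{\bx=(x_0,\dots,x_{2n})\in\R_+^{2n+1}:\; x_0>x_1<x_2>\dots>x_{2n-1}<x_{2n}\bigr\},
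$$
so that $\Omega_0=\R_+$. On this set define
$$
\tau(\bx)=x_0-x_1+x_2-\dots+x_{2n},\qquad
P_n[q](\bx)=\ov{q(x_0)}\,q(x_1)\,\ov{q(x_2)}\cdots q(x_{2n-1})\,\ov{q(x_{2n})}.
$$
A point of $\Omega_n$ describes a ray that leaves the origin, changes direction at $x_0,\dots,x_{2n}$, and comes back. The length of this ray is $2\tau(\bx)$. The Schur function is a sum over all such rays.

\begin{Prop}\label{p1}
If $q\in\B$ and $\Im z=A$, then
\begin{equation}\label{br}
f_q(z)=\sum_{n\ge0}(-1)^n\int_{\Omega_n}P_n[q](\bx)\,e^{2iz\tau(\bx)}\,d\bx,
\end{equation}
where the integrals and the series converge absolutely.
\end{Prop}

The term with $n=0$ is the Fourier transform of $\ov q$, and it is responsible for the summand $1$ in the constants $1\pm\eps$ in \eqref{est}. The other terms will contribute at most $\eps$.

\subsection{Historical remarks}\label{sHR}
The proof of Theorem \ref{tBG} in \cite{BG} has three stages. The spectral problem for potentials concentrated on a lattice is solved by Schur's algorithm. A discrete version of the inequality is then proved by induction, with the help of Szeg\H{o}'s theorem. Finally, the step of the lattice is sent to zero, which involves the Krein--de Branges theorem, a sum rule, and convergence in the Sylvester--Winebrenner metric. None of these stages is needed here. The discrete results of \cite{BG} are of independent interest, and we do not reprove them.

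\medskip

Expansions in multiple reflections such as \eqref{br} go back to Bremmer \cite{Br}. For their convergence see Bellman and Kalaba \cite{BK} and Gray \cite{Gray}, and for their use in inverse problems see Shehadeh, Malcolm, and Schotland \cite{SMS}. The work closest to ours in method is Section 2 of Simon's paper \cite{Sim} on Schr\"odinger operators with $L^1$-potentials. Simon expands the Weyl function in powers of the potential, takes the phase of each term as a new variable, and compares two potentials one factor at a time. We follow this scheme. The Dirac counterpart of Simon's $A$-function, which is $\hat f_q$ up to normalization, is studied by Gesztesy and Sakhnovich \cite{GS}. Multilinear expansions also yield Lipschitz estimates for the discrete nonlinear Fourier transform near the origin of $\ell^1$, see Alexis, Mnatsakanyan, and Thiele \cite{AMT} and the discussion in \cite{AMO}. Making a perturbation series converge for $L^2$-data by moving $z$ away from the real line is a familiar device as well, see, e.g., Killip, Vi\c{s}an, and Zhang \cite{KVZ}.

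\medskip

What we add is Lemma \ref{l2}. It says that in each term of \eqref{br} \emph{any one} factor can be measured in $L^1_{2A}(\R_+)$, with no loss in the exponent, while all the others are measured in $L^2(\R_+)$.

\subsection{Plan of the paper}
Proposition \ref{p1} is proved in Section \ref{s2}. In Section \ref{s3} we estimate the terms of the series and deduce Theorem \ref{t1}.

\section{Expansion of the Schur function}\label{s2}

\subsection{An auxiliary lemma}
All estimates in the paper reduce to the following two.

\begin{Lem}\label{l1}
For $p,r\in\B$ we have
\begin{gather}
\int_s^\infty|p(y)|e^{-2A(y-s)}\,dy\le\sqrt\kappa,\qquad s\ge0,\label{one}\\
\int_0^\infty\!\!\int_s^\infty|r(s)p(y)|e^{-2A(y-s)}\,dy\,ds\le\kappa.\label{two}
\end{gather}
\end{Lem}

\begin{proof}
By the Cauchy--Schwarz inequality, the first integral is at most $\|p\|_{L^2(\R_+)}/\sqrt{4A}\le\sqrt\kappa$. In the second one, put $y=t+s$ and apply the same inequality in $s$:
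\[
\int_0^\infty e^{-2At}\int_0^\infty|r(s)p(t+s)|\,ds\,dt\le\frac{\|r\|_{L^2(\R_+)}\|p\|_{L^2(\R_+)}}{2A}\le\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p1}}
On the space of bounded continuous functions on $\R_+$ with the supremum norm, consider the operators
$$
(Su)(s)=\int_s^\infty e^{2iz(y-s)}\,\ov{q(y)}\,u(y)\,dy,\qquad
(Ku)(x)=\int_0^x q(s)(Su)(s)\,ds.
$$
Since $\Im z=A$, Lemma \ref{l1} gives $\|S\|\le\sqrt\kappa$ and $\|K\|\le\kappa<1$. Hence
$$
u=\sum_{n\ge0}(-1)^nK^n1,\qquad v=Su
$$
are bounded functions, and $u=1-Ku$. They are locally absolutely continuous and satisfy
\begin{equation}\label{uv}
u(0)=1,\qquad u'=-qv,\qquad v'=-2izv-\ov q\,u.
\end{equation}
Set $X=e^{izx}(u\,e_++v\,e_-)$, where $e_\pm=(1,\pm i)^T$. From $Je_\pm=\mp ie_\pm$, $Qe_+=i\ov q\,e_-$, $Qe_-=-iq\,e_+$, and \eqref{uv} we obtain
$$
JX'+QX-zX=ie^{izx}\bigl[-(u'+qv)\,e_++(v'+2izv+\ov q\,u)\,e_-\bigr]=0.
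$$
The solution $X$ decays exponentially, and $X(0)=\bigl(1+v(0),\,i(1-v(0))\bigr)^T\neq0$. By \eqref{weyl}, we have $m_q(z)=i\frac{1+v(0)}{1-v(0)}$, that is,
$$
f_q(z)=v(0)=\sum_{n\ge0}(-1)^n(SK^n1)(0).
$$
Written out, $(SK^n1)(0)$ is the iterated integral
$$
\int_0^\infty\! dx_0\,e^{2izx_0}\,\ov{q(x_0)}\int_0^{x_0}\!dx_1\,q(x_1)\int_{x_1}^\infty\! dx_2\,e^{2iz(x_2-x_1)}\,\ov{q(x_2)}\int_0^{x_2}\!dx_3\,q(x_3)\cdots
$$
in the variables $x_0,\dots,x_{2n}$. This is the integral over $\Omega_n$ in \eqref{br}. Replacing $q$ by $|q|$ and $z$ by $iA$, we see that the integral of the modulus is at most $\kappa^{n+1/2}$, which proves absolute convergence. \qed

\section{Spectral continuity estimates}\label{s3}
In this section $\|\cdot\|$ stands for the norm in $L^1_{2A}(\R_+)$. It is finite on $L^2(\R_+)$.

\subsection{Estimates for the terms of the series}

\begin{Lem}\label{l2}
Let $0\le j\le 2n$. If $p_j\in L^1_{2A}(\R_+)$ and $p_k\in\B$ for all $k\neq j$, then
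$$
\int_{\Omega_n}|p_0(x_0)p_1(x_1)\cdots p_{2n}(x_{2n})|\,e^{-2A\tau(\bx)}\,d\bx\le\kappa^n\|p_j\|.
$$
\end{Lem}

\begin{proof}
Pair each even index $k\ne j$ with its neighbor in the direction of $j$. For both parities of $j$, this gives
\begin{equation}\label{pair}
\tau(\bx)=x_j+\sum_{k<j,\ k\text{ even}}(x_k-x_{k+1})+\sum_{k>j,\ k\text{ even}}(x_k-x_{k-1}).
\end{equation}
Every bracket in \eqref{pair} is positive on $\Omega_n$, and every variable other than $x_j$ occurs in exactly one bracket. Enlarge $\Omega_n$ to the set of all $\bx\in\R_+^{2n+1}$ for which these brackets are positive. For fixed $x_j$, the integral in the other variables then splits into a product, with one factor for each bracket.

If $j$ is even, there are $n$ brackets, none containing $x_j$, and each factor is at most $\kappa$ by \eqref{two}. If $j$ is odd, there are $n-1$ brackets of this kind and two more, $(x_{j-1}-x_j)$ and $(x_{j+1}-x_j)$. Each of the last two gives at most $\sqrt\kappa$ by \eqref{one}. In both cases the product is at most $\kappa^n$. It remains to integrate it against $|p_j(x_j)|e^{-2Ax_j}\,dx_j$.
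\end{proof}

\subsection{Proof of Theorem \ref{t1}}
In the $n$-th integral in \eqref{br}, take $t=\tau(\bx)$ as a new variable instead of $x_0$. The Jacobian equals $1$, and $t\ge0$ on $\Omega_n$ by \eqref{pair}. By Fubini's theorem, the integral becomes $\int_{\R_+}g_n[q](t)e^{2izt}\,dt$, where $g_0[q]=\ov q$ and, for $n\ge1$,
$$
g_n[q](t)=\int_{\R_+^{2n}}P_n[q](t+x_1-x_2+\dots-x_{2n},\,x_1,\dots,x_{2n})\,dx_1\dots dx_{2n}.
$$
Here $P_n[q]$ is extended by zero outside $\Omega_n$. Replacing the factors of $P_n[q]$ by those of $P_n[\tilde q]$ one at a time, we get
$$
\bigl|P_n[q](\bx)-P_n[\tilde q](\bx)\bigr|\le\sum_{j=0}^{2n}|q(x_j)-\tilde q(x_j)|\prod_{k<j}|\tilde q(x_k)|\prod_{k>j}|q(x_k)|.
$$
Lemma \ref{l2} applies to each of these $2n+1$ summands. Therefore,
\begin{equation}\label{lip}
\|g_n[q]-g_n[\tilde q]\|\le\int_{\Omega_n}\bigl|P_n[q]-P_n[\tilde q]\bigr|\,e^{-2A\tau}\,d\bx\le(2n+1)\kappa^n\|q-\tilde q\|.
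\end{equation}

Taking $\tilde q=0$ in \eqref{lip}, we see that the series $g[q]=\sum_{n\ge0}(-1)^ng_n[q]$ converges in $L^1_{2A}(\R_+)$ for every $q\in\B$. Now \eqref{br} and \eqref{pw} give
$$
\int_{\R_+}g[q](t)e^{2izt}\,dt=f_q(z)=\sqrt{2/\pi}\int_{\R_+}\hat f_q(2t)e^{2izt}\,dt,\qquad\Im z=A.
$$
Both $g[q](t)e^{-2At}$ and $\hat f_q(2t)e^{-2At}$ are integrable. By the uniqueness theorem for the Fourier transform, $g[q](t)=\sqrt{2/\pi}\,\hat f_q(2t)$ almost everywhere. The same holds for $\tilde q$, hence
$$
\frac1{\sqrt{2\pi}}\|f_q-f_{\tilde q}\|_{W^1_A(\R_+)}=\|g[q]-g[\tilde q]\|.
$$
On the other hand, summing \eqref{lip} over $n\ge1$, we obtain
$$
\bigl\|g[q]-g[\tilde q]-\ov{(q-\tilde q)}\bigr\|\le\eps\|q-\tilde q\|.
$$
Both inequalities in \eqref{est} follow from the last two formulas and the triangle inequality. This proves Theorem \ref{t1}, and with it Theorem \ref{tBG}. \qed

\end{document}
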